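\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Quasi-homomorphisms and squares]{On quasi-homomorphisms and squares in the special linear group over a euclidean ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of M.~Mimura's theorem that every quasi-homomorphism on $SL_n(R)$ is bounded when $R$ is a euclidean ring and $n\geq 6$, and of his more general theorem for elementary linear groups. The proof rests on one identity between $3\times 3$ matrices, and it works for all $n\geq 3$. In particular, the question of M.~Ab\'ert and N.~Monod on $SL_n(\mathbb{C}[x])$ is also settled for $n=3,4,5$.
\end{abstract}

\section{\textbf{Introduction and main results}}\label{sec:intro}
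All rings in this paper are commutative and have a unit. The letter $A$ stands for an arbitrary such ring, and $R$ for a euclidean one. For $k\leq n$ we identify $SL_k(A)$ with the upper left corner of $SL_n(A)$. Commutators are written $[g,h]=ghg^{-1}h^{-1}$.

A real function $\psi$ on a group $\Gamma$ is a \textit{quasi-homomorphism} if its \textit{defect}
$$
\Delta(\psi)=\sup_{g,h\in\Gamma}|\psi(gh)-\psi(g)-\psi(h)|
$$
is finite. The trivial examples are the sums of a homomorphism and a bounded function. Non-elementary hyperbolic groups carry many others, by D.~B.~A.~Epstein and K.~Fujiwara \cite{EF}, whereas higher rank lattices carry none, by M.~Burger and N.~Monod \cite{BM}.

For $g\in[\Gamma,\Gamma]$, let $\mathrm{cl}(g)$ be the smallest number of factors needed to write $g$ as a product of commutators. The \textit{stable commutator length} of $g$ is $\mathrm{scl}(g)=\lim_{m\to\infty}\mathrm{cl}(g^m)/m$. C.~Bavard's duality links the two subjects. We state it in the case that concerns us.

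\begin{thm}[\cite{Bav}]\label{thm:bavard}
If $\Gamma=[\Gamma,\Gamma]$, then $\mathrm{scl}$ is identically zero on $\Gamma$ if and only if every quasi-homomorphism on $\Gamma$ is bounded.
\end{thm}

For $i\neq j$ and $x\in A$, the \textit{elementary matrix} $e_{ij}(x)$ is the identity matrix with $x$ inserted in position $(i,j)$. The elementary matrices of size $n$ generate the group $EL_n(A)$. This group is perfect for $n\geq3$, because
\begin{equation}\label{eq:comm}
e_{ij}(x)=[e_{ik}(x),e_{kj}(1)]\qquad (i,j,k\text{ distinct}).
\end{equation}
A group is \textit{boundedly generated} by some of its subsets if, for some $N$, every element is a product of at most $N$ elements of their union.

M.~Mimura proved the next three theorems for $n\geq 6$ \cite[Theorems 1.3--1.5]{Mim}. Our purpose is to give a simpler proof, which also lowers the bound to $n\geq3$.

\begin{thm}[Main Theorem]\label{thm:main}
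Let $n\geq 3$ and $\Gamma=EL_n(A)$. Assume that
\begin{itemize}
\item[$(1)$] $EL_2(A)=SL_2(A)$, and
\item[$(2)$] $SL_2(A)$ and the set of commutators of $\Gamma$ boundedly generate $\Gamma$.
\end{itemize}
Then every quasi-homomorphism on $\Gamma$ is bounded. Equivalently, $\mathrm{scl}$ is identically zero on $\Gamma$.
\end{thm}

\begin{thm}\label{thm:euclid}
For every euclidean ring $R$ and every $n\geq 3$, all quasi-homomorphisms on $SL_n(R)$ are bounded, and $\mathrm{scl}$ is identically zero on $SL_n(R)$.
\end{thm}

Both are consequences of the following statement, which needs no assumption on the ring.

\begin{thm}\label{thm:vanish}
For $n\geq 3$, every homogeneous quasi-homomorphism $($Definition~\ref{def:hom}$)$ on $EL_n(A)$ is zero on $EL_2(A)$.
\end{thm}

Theorem~\ref{thm:euclid} applies to $R=F[x]$ for any field $F$. When $F$ has infinite transcendence degree over its prime field, $\mathrm{cl}$ is unbounded on $SL_n(F[x])$, by the work of W.~van der Kallen \cite{Kal} and of R.~K.~Dennis and L.~N.~Vaserstein \cite{DV}. M.~Ab\'ert and N.~Monod asked whether these groups have non-trivial quasi-homomorphisms \cite[Problem Q]{Mon}. The answer is negative for all $n\geq3$. We know of no earlier proof for $n=3,4,5$.

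We close the introduction by comparing our argument with earlier work. From \cite{Mim} we keep Lemma~\ref{lem:block} and the overall plan, which is to show that a homogeneous quasi-homomorphism $\phi$ satisfies $\phi(sg)=\phi(g)$ for $g\in EL_2(A)$ and elementary $s\in EL_2(A)$. In \cite{Mim} this equality is obtained from a Dennis--Vaserstein factorization of a $6\times6$ matrix, an auxiliary subgroup built from a square-zero ring, and a conjugation of the remaining factor to its inverse. None of these steps is needed here. Instead we observe that the differences $\phi(sg)-\phi(g)$ are bounded, and that twice such a difference is again such a difference. So they all vanish.

The doubling comes from Lemma~\ref{lem:square}. The idea of expanding a power of a $2\times2$ matrix by the Cayley--Hamilton theorem, and then simplifying it inside $SL_3$, is that of D.~Carter and G.~Keller \cite{CK}, and has its origin in the calculus of Mennicke symbols \cite{BMS}. The closest statement we know is B.~Nica's ``swindle lemma'' \cite[Lemma 4]{Nic}, which moves a factor across the diagonal by eleven elementary operations. The point of our variant is that for a square the move can be made by a conjugation, which creates no error term. Nothing from these papers is assumed below.

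\section{\textbf{Preliminaries on homogeneous quasi-homomorphisms}}\label{sec:pre}

\begin{defn}\label{def:hom}
A quasi-homomorphism $\phi$ is \textit{homogeneous} if $\phi(g^m)=m\phi(g)$ for all $g$ and all $m\in\mathbb{Z}$.
\end{defn}

We use three standard facts, for which see \cite[Section 2.2]{Cal}.
\begin{itemize}
\item Every quasi-homomorphism $\psi$ differs by a bounded function from a homogeneous one, namely $g\mapsto\lim_{m\to\infty}\psi(g^m)/m$.
\item A homogeneous quasi-homomorphism $\phi$ is invariant under conjugation. Indeed, $m|\phi(hgh^{-1})-\phi(g)|\leq2\Delta(\phi)$ for all $m\geq1$.
\item Consequently $|\phi([g,h])|\leq\Delta(\phi)$, as $\phi(ghg^{-1})+\phi(h^{-1})=0$.
\end{itemize}

In this section and the next, $n\geq3$ and $\phi$ is a homogeneous quasi-homomorphism on $\Gamma=EL_n(A)$, with defect $\Delta$. We put $G=SL_2(A)\cap\Gamma$.

\begin{lem}\label{lem:block}
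The function $\phi$ is zero on elementary matrices. Moreover, for $g\in G$, all $3\times3$ matrices of the form
$$
\begin{pmatrix} g&*\\ 0&1\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix} g&0\\ *&1\end{pmatrix}
$$
lie in $\Gamma$, and $\phi$ takes the value $\phi(g)$ on them.
\end{lem}

\begin{proof}
By \eqref{eq:comm}, $m|\phi(e_{ij}(x))|=|\phi(e_{ij}(mx))|\leq\Delta$ for all $m\geq1$, which gives the first assertion. Let $h$ be one of the displayed matrices. Then $h^m$ has the same shape, with $g^m$ in place of $g$, so it is the product of $g^m$ and two elementary matrices. Hence $h\in\Gamma$ and $m|\phi(h)-\phi(g)|\leq2\Delta$ for all $m\geq1$.
\end{proof}

\section{\textbf{Proof of Theorem~\ref{thm:vanish}}}\label{sec:vanish}
We shall establish the following.

\medskip
\textbf{Claim.} \textit{If $g,h\in G$ have the same second row, then $\phi(g)=\phi(h)$.}
\medskip

Let $\sigma=e_{12}(1)e_{21}(-1)e_{12}(1)\in G$. Then $\sigma^2=-I_2$ and $\sigma e_{21}(x)\sigma^{-1}=e_{12}(-x)$. The only computation of substance is in the next lemma.

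\begin{lem}\label{lem:square}
For $g=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in G$ with trace $t=a+d$, put
$$
\widehat g=\begin{pmatrix}1-ta&t^2b\\ c&1-td\end{pmatrix}.
$$
Then $\widehat g\in G$ and $\phi(\widehat g)=2\phi(g)$.
\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem, $I_2-tg=-g^2$. This element of $G$ has square $g^4$, so $\phi(I_2-tg)=2\phi(g)$. Let
$$
w=e_{23}(1)e_{32}(-1)e_{23}(1+t)=
\begin{pmatrix}1&0&0\\ 0&0&1\\ 0&-1&-t\end{pmatrix}\in\Gamma .
$$
Then
$$
w\begin{pmatrix}1-ta&-tb&0\\ -tc&1-td&0\\ c&d&1\end{pmatrix}
=\begin{pmatrix}1-ta&t^2b&tb\\ c&1-td&-d\\ 0&0&1\end{pmatrix}w,
$$
since both products have the rows $(1-ta,-tb,0)$, $(c,d,1)$ and $(0,-1,-t)$. Thus a block lower triangular matrix with corner $I_2-tg$ is conjugate in $\Gamma$ to a block upper triangular matrix with corner $\widehat g$. Clearing the last column of the latter shows that $\widehat g\in G$, and Lemma~\ref{lem:block} gives $\phi(\widehat g)=\phi(I_2-tg)=2\phi(g)$.
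\end{proof}

\begin{proof}[Proof of the Claim]
Let $\delta$ be the supremum of $|\phi(g)-\phi(h)|$ over all pairs $g,h\in G$ with the same second row. Take such a pair, with second row $(c,d)$. The matrix $hg^{-1}$ has second row $(0,1)$ and determinant $1$, so $h=e_{12}(x)g$ for some $x\in A$. In particular $\delta\leq\Delta<\infty$.

If $g$ has trace $t$, then $h$ has trace $t+xc$. So the second rows of $\widehat g$ and $\widehat h$ are
$$
(c,\ 1-td)\qquad\text{and}\qquad(c,\ 1-td-xcd).
$$
Hence the conjugate $h'=e_{12}(-xd)\,\widehat h\,e_{12}(xd)\in G$ has the same second row as $\widehat g$. By Lemma~\ref{lem:square},
$$
2|\phi(g)-\phi(h)|=|\phi(\widehat g)-\phi(h')|\leq\delta .
$$
Taking the supremum over all pairs, we get $2\delta\leq\delta$. Therefore $\delta=0$.
\end{proof}

The Claim says that $\phi(e_{12}(x)g)=\phi(g)$ for all $g\in G$ and $x\in A$. Conjugating by $\sigma$, we also get $\phi(e_{21}(x)g)=\phi(g)$. These matrices generate $EL_2(A)$ and $\phi(I_2)=0$, so $\phi$ is zero on $EL_2(A)$. This proves Theorem~\ref{thm:vanish}. \qed

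\section{\textbf{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:euclid}}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to bound a homogeneous quasi-homomorphism $\phi$ on $\Gamma$. By Theorem~\ref{thm:vanish} and condition $(1)$, $\phi$ is zero on $SL_2(A)$. It is also bounded on commutators. By condition $(2)$ it is therefore bounded on $\Gamma$. The statement about $\mathrm{scl}$ follows from Theorem~\ref{thm:bavard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
The euclidean algorithm gives $SL_k(R)=EL_k(R)$ for all $k\geq2$, so only condition $(2)$ has to be checked. In \cite{Mim} it is deduced from a theorem of M.~Newman \cite{New}, but classical row and column reduction suffices.

Let $3\leq k\leq n$ and $g\in SL_k(R)$. The euclidean algorithm provides $u\in SL_{k-1}(R)$ such that the last row of $gu$ is $(0,\dots,0,c,d)$. Since $gu$ is invertible, $cR+dR=R$. As $k\geq3$, two elementary column operations turn the first entry of this row into $1$, and three more turn the row into $(0,\dots,0,1)$. Then $k-1$ elementary row operations clear the last column and leave an element of $SL_{k-1}(R)$.

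Thus $g$ is a product of two elements of $SL_{k-1}(R)$ and $k+4$ elementary matrices, in some order. By induction on $k$, the group $SL_n(R)$ is boundedly generated by $SL_2(R)$ and the elementary matrices. The latter are commutators by \eqref{eq:comm}.
\end{proof}

\begin{rem}
The bound $n\geq3$ in Theorems~\ref{thm:main} and~\ref{thm:euclid} is sharp: $SL_2(\mathbb{Z})$ is a non-elementary hyperbolic group, so it has unbounded quasi-homomorphisms \cite{EF}. On the other hand, we do not settle the problem, raised at the end of \cite{Mim}, of the universal lattices $SL_n(\mathbb{Z}[x_1,\dots,x_k])$ with $k\geq1$. Condition $(1)$ fails for these rings, and Section~\ref{sec:vanish} shows only that the restriction of $\phi$ to $SL_2$ is constant on the cosets of $EL_2$.
\end{rem}

\end{document}
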